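\documentclass[twocolumn,aps,pra,english]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}

\begin{document}

\title{Universal bounds on super- and subradiance in ordered, disordered and continuous atomic clouds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linear-optics superradiance and subradiance are proved to occur for every non-clustered arrangement of atoms with a large resonant optical thickness $b_0$, dipole--dipole shifts included. Both follow from one inequality: the fraction of atomic states that can radiate within a time $t$ is at most of order $\sqrt{\Gamma t/b_0}$. This order is optimal. For a uniformly filled sphere the asymptotic prefactor is at most $2\sqrt6/\pi$, which is $2.1\%$ above the mean-field value.
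\end{abstract}

\maketitle

\section{Introduction}

A cloud of atoms excited by a weak laser first radiates faster than a single atom, and later much more slowly~\cite{Dicke,Scully}. In large dilute samples, both the superradiant rate~\cite{Araujo,Roof} and the measured subradiant lifetime~\cite{Guerin} grow with the resonant optical thickness $b_0$. Cottier, Kaiser and Bachelard~\cite{Cottier} asked whether disorder is needed for these effects. They simulated Gaussian clouds of about 2000 atoms and the corresponding mean-field (MF) medium~\cite{Svidzinsky}, and found both effects in both models. Their superradiant rates differed by a factor of about two, and their comparison of subradiance remained qualitative. Later work traced the slow decay to pairs and multiple scattering~\cite{Fofanov}, or found it absent from a MF model that keeps the single-atom damping~\cite{Piovella}.

The most general results so far concern the dissipative part of the coupling. Its spectrum is governed by the number of atoms per radiation channel~\cite{Akkermans}, and numerical evidence shows that a finite fraction of its eigenvalues vanishes above a critical $b_0$~\cite{Viggiano}. It converges to its MF counterpart when atoms are added to a cloud of fixed size~\cite{Angelone}. It also sets a maximal emission rate that scales with the optical depth in arrays and dense clouds alike~\cite{Rusconi}. These are statements about instantaneous rates. As noted in Refs.~\cite{Viggiano,Angelone}, they leave out the coherent exchange between atoms, which mixes dark and bright states. This exchange is as strong as the dissipation, so a vanishing instantaneous rate does not imply a long lifetime. For the full dynamics, agreement between a disordered and a unidirectional model has been found in one-dimensional waveguides~\cite{Kumlin}.

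Here we treat the full three-dimensional dynamics, for any arrangement in which close pairs are not anomalously frequent. We prove that the cloud is superradiant on a time at most of order $1/b_0\Gamma$, and that it stores light for a time at least of order $b_0/\Gamma$. We also bound the difference between the microscopic and MF decay curves. The argument counts radiation channels~\cite{Bucci,Akkermans} and time--frequency cells~\cite{Landau}, as do delay--bandwidth limits in photonics~\cite{Miller}. The new step is a bound on the bandwidth that the collective shifts can supply.

Section~\ref{sec:models} introduces the models and a sum rule. Section~\ref{sec:modes} counts the modes with large shifts. The main results, Theorems~\ref{thm:main} and~\ref{thm:compare}, are derived in Sec.~\ref{sec:decay}, and their scope is discussed in Sec.~\ref{sec:ccl}.

\section{Discrete and continuous models\label{sec:models}}

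\subsection{Dipole equations}

We use scalar light and motionless atoms, and set the wavenumber $k$ and the linewidth $\Gamma$ to one. A cloud is a positive measure $\nu$ of mass $N$ in a ball of radius $R\ge1$. In the microscopic model $\nu=\sum_j\delta_{\br_j}$, with distinct positions. In the MF model $d\nu=\rho\,d\br$, with $\rho$ bounded. Driven along the unit vector $\bu$ at detuning $\delta$, the dipoles $\beta\in L^2(\nu)$ obey
\begin{equation}
\dot\beta=\Big(i\delta-\frac G2\Big)\beta-\frac{i\Omega}2e_\bu,\qquad e_\bu(\br)=e^{i\bu\cdot\br}.
\end{equation}
The coupling $G=S-iH$ has the kernel $e^{ir}/ir$, where $r$ is the distance between two points. Thus $S$ and $H$ have kernels $\sin r/r$ and $\cos r/r$. For atoms, $S_{jj}=1$ and $H_{jj}=0$. As in Ref.~\cite{Cottier}, the MF model has no single-atom damping. We use the same prefactor $1/2$ in both models, and define
\begin{equation}
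b=N/R^2,\qquad b_0=6b,
\end{equation}
so that $b_0$ is the optical thickness through the center of a uniform ball.

We call a cloud \emph{non-clustered}, with constant $\kappa\ge1$, if for every $s>0$
\begin{equation}\label{eq:pair}
(\nu\times\nu)\{0<|\br-\br'|\le s\}\le\kappa N^2(s/R)^3 .
\end{equation}
This is assumed throughout, and it covers three cases.

(i) A MF density that is at most $\kappa$ times the mean density of the ball satisfies it.

(ii) Atoms drawn independently from such a density satisfy it on average. For random clouds, all hypotheses and conclusions refer to disorder averages. The proofs carry over by linearity and H\"older's inequality.

(iii) Any configuration with minimal distance $a$, such as a crystal, satisfies it with $\kappa=\max(1,27R^3/Na^3)$. Indeed, at most $(2s/a+1)^3$ atoms lie within a distance $s$ of a given one.

For a non-increasing $f\ge0$, Eq.~\eqref{eq:pair} gives
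\begin{equation}\label{eq:pairsum}
\iint_{\br\ne\br'}f(r)\,d\nu\,d\nu\le\frac{3\kappa N^2}{R^3}\int_0^{2R}f(s)s^2ds .
\end{equation}
For $f=r^{-2}$ the right side is $\kappa Nb_0$.

Below, $\|\cdot\|_p$ is the Schatten norm, so that $\|\cdot\|_2$ is the Hilbert--Schmidt norm. The positive constants $C$ and $c$ are absolute unless they carry a subscript naming a parameter.

\subsection{Stored energy and sum rule}

Let $\langle\cdot\rangle$ denote the average over $\bu$. Since $S=\langle e_\bu e_\bu^\dagger\rangle\ge0$, the propagator $T(t)=e^{-tG/2}$ is a contraction. A far-detuned laser prepares the timed Dicke state $\beta\propto e_\bu$~\cite{Scully}. The fraction of its energy still stored at time $t$ after switch-off is
\begin{equation}
P(t)=\frac1N\big\langle\|T(t)e_\bu\|^2\big\rangle=\frac1N\Tr(TST^\dagger).
\end{equation}
This function is non-increasing. For the rotation-invariant ensembles of Ref.~\cite{Cottier}, the average over $\bu$ has no effect.

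The kernels $S$ and $H$ are real and symmetric, so the complex conjugate of $T$ is $T^\dagger$. Hence $NP=\Tr(T^\dagger ST)$. Since $\partial_t(T^\dagger T)=-T^\dagger ST$, we obtain
\begin{equation}\label{eq:sumrule}
Q(t)\equiv\int_0^tP(s)\,ds=\frac1N\Tr\big[1-T^\dagger(t)T(t)\big].
\end{equation}
Thus $NQ(t)$ counts the states that have radiated by time $t$. For atoms, $Q(t)$ is also the probability that an excitation placed on a randomly chosen atom has been emitted.

For atoms $S$ is strictly positive. Indeed, dipoles with $S\beta=0$ have no far field. By Rellich's lemma~\cite{Colton} and analyticity their field vanishes away from the atoms, which forces $\beta=0$. Therefore $T(t)\to0$ and $Q(\infty)=1$: the mean emission time equals the single-atom lifetime in \emph{every} configuration.

\section{Counting the modes\label{sec:modes}}

Let $\cN(A;w)$ be the number of singular values of $A$ that exceed $w$. We use the standard inequalities
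\begin{gather*}
\cN(A+A';w+w')\le\cN(A;w)+\cN(A';w'),\\
\cN(A;w)\le\|A\|_p^p/w^p .
\end{gather*}

\subsection{Radiation channels}

For a function $f$ on the unit sphere, set $(E_qf)(\br)=\langle e^{iq\bu\cdot\br}f(\bu)\rangle$. The operator $F_q=E_qE_q^\dagger\ge0$ has kernel $\sin(qr)/qr$ and trace $N$, and $S=F_1$. Let $\Pi_L$ project on the $L^2$ spherical harmonics of degree less than $L$. For $0<\theta\le1$ and $L\ge(1+\theta)|q|R$,
\begin{equation}\label{eq:channels}
\|E_q(1-\Pi_L)\|_2^2\le C_\theta Ne^{-c_\theta L}.
\end{equation}
To see this, note that a polynomial in $\bu\cdot\br$ of degree less than $L$ lies in the range of $\Pi_L$. By Bernstein's theorem~\cite{Trefethen}, such polynomials approximate $e^{ix\mu}$ on $-1\le\mu\le1$ to within $2e^{|x|\sinh y-(L-1)y}/(e^y-1)$, for any $y>0$. It suffices to choose $\sinh y<(1+\theta)y$.

\subsection{Modes with large shifts}

We split $H$ into a part of nearly low rank and a part of small Hilbert--Schmidt norm, in the spirit of Cwikel's method~\cite{Cwikel}. For $0<r\le2R$, the constant $1$ is the limit of the Fourier sums
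\begin{equation}
s_M(r)=\frac4\pi\sum_{m<2M}\frac{\sin p_mr}m,\qquad p_m=\frac{m\pi}{4R},
\end{equation}
where $m$ always runs over positive odd integers.

Sums of $\sin p_mr$ or $\cos p_mr$ over consecutive odd $m$ are bounded by $1/\sin(\pi r/4R)\le2R/r$. Summation by parts then gives $|1-s_M|\le\ell/r$, with $\ell=4R/\pi M$. For $r\le\ell$, each $p_mr$ lies in $[0,2]$, so $0\le s_M\le4/\pi$. Altogether,
\begin{equation}\label{eq:gibbs}
|1-s_M(r)|\le\min(1,\ell/r).
\end{equation}
The operator with kernel $s_M(r)\cos r/r$ is
\begin{equation}\label{eq:HM}
H_M=\sum_{m<2M}\sum_\pm\frac{\pm2(1\pm p_m)}{\pi m}F_{1\pm p_m}.
\end{equation}
For atoms its diagonal is the constant $\varsigma=M/R$. For the MF model we set $\varsigma=0$. Adding a constant to $H$ changes neither $P$ nor $Q$. By Eqs.~\eqref{eq:pairsum} and \eqref{eq:gibbs},
\begin{equation}\label{eq:split}
H+\varsigma=H_M+K_M,\qquad\|K_M\|_2^2\le\frac{8\kappa Nb}M .
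\end{equation}

Suppose $M\le2R$, so that $p_m<\pi$. By Eq.~\eqref{eq:channels} with $L=\lceil9R\rceil$, each of the $2M$ terms in Eq.~\eqref{eq:HM} is an operator of rank at most $CR^2$ plus one of trace norm at most $CNe^{-cR}$. Hence
\begin{equation}\label{eq:lowrank}
\cN(H_M;w)\le CMR^2+CNe^{-cR}/w .
\end{equation}
Taking $M=\lceil\sqrt\kappa\,b/W\rceil$ and $w=W$ in Eqs.~\eqref{eq:split} and \eqref{eq:lowrank} proves the following bound on the frequency shifts, which are the eigenvalues of $-H/2$.

\begin{lemma}\label{lem:weak}
If $\sqrt\kappa\,b/R\le W\le\sqrt\kappa\,b$, then
\begin{equation}
\cN(H+\varsigma;2W)\le C\sqrt\kappa\,N/W .
\end{equation}
\end{lemma}

\subsection{Comparison of two clouds}

We measure the distance between two clouds by
\begin{equation}
D=\iint\frac{d\mu(\br)\,d\mu(\br')}{1+|\br-\br'|^2}=\int\frac{e^{-|\xi|}}{4\pi|\xi|}|\hat\mu(\xi)|^2d^3\xi,
\end{equation}
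where $\mu=\nu-\nu'$ and $\hat\mu(\xi)=\int e^{-i\xi\cdot\br}d\mu$. Primes on operators refer to $\nu'$. The two clouds have different state spaces, so we pass to Gram operators, as is customary for kernel matrices~\cite{Koltchinskii,Angelone}.

\begin{lemma}\label{lem:gram}
Let $A=\sum_ic_iF_{q_i}$, with $c_i$ complex and $1/2\le q_i\le3/2$. Put $A_+=\sum_i|c_i|F_{q_i}$ and $\Lambda=\sum_i|c_i|$. Up to zero blocks, $A$ and $A'$ are unitarily equivalent to operators $\tilde A$ and $\tilde A'$ on a common space, with
\begin{equation}
\|\tilde A-\tilde A'\|_2^2\le C\Lambda\big(\|A_+\|_2+\|A_+'\|_2\big)\sqrt D .
\end{equation}
\end{lemma}

\begin{proof}
Let $X$ be the row of operators $|c_i|^{1/2}E_{q_i}$, and let $\Theta$ be the diagonal matrix of the phases of the $c_i$. Then $A=X\Theta X^\dagger$. With $Y=X^\dagger X$, the polar decomposition of $X$ allows the choice $\tilde A=Y^{1/2}\Theta Y^{1/2}$. Also $\|Y\|_2=\|A_+\|_2$.

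The $(i,j)$ block of $Y-Y'$ has kernel $|c_ic_j|^{1/2}\hat\mu(q_i\bu-q_j\bu')$. For independent uniform directions, the vector $\xi=q_i\bu-q_j\bu'$ has probability density at most $1/(8\pi q_iq_j|\xi|)$, supported in $|\xi|\le3$. Therefore $\|Y-Y'\|_2^2\le C\Lambda^2D$.

The Birman--Koplienko--Solomyak inequality~\cite{Ando} states that $\|Y^{1/2}-Y'^{1/2}\|_4\le\|Y-Y'\|_2^{1/2}$ for positive operators. The claim follows from H\"older's inequality,
\[
\|\tilde A-\tilde A'\|_2\le\big(\|Y\|_2^{1/2}+\|Y'\|_2^{1/2}\big)\|Y^{1/2}-Y'^{1/2}\|_4 .\qedhere
\]
\end{proof}

We call a family of atomic clouds \emph{uniform} if $\kappa$ is fixed, $N\le R^3$, and $D=O(N)$ with respect to the homogeneous ball $\rho_0=3N/4\pi R^3$. The density restriction reads $\rho_0\lambda^3\le6\pi^2$, with $\lambda$ the wavelength.

Independent atoms have $D\le N$ on average, since only the diagonal terms survive. A cubic lattice of spacing $a\gtrsim1$ cut by the ball also has $D=O(N)$. To check this, subtract from each atom its uniformly filled cell. Two of these neutral objects contribute $O(1)$ to $D$ when adjacent and $O(a^2/r^4)$ when distant, which sums to $O(N)$. What remains is a boundary layer of width $O(a)$ and a density mismatch of relative size $O(a/R)$. Each has $D=O(N)$, and $\sqrt D$ is a norm.

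\begin{lemma}\label{lem:weyl}
For uniform clouds with $W\to\infty$ and $b/W\to\infty$,
\begin{equation}\label{eq:weyl}
\cN(H;2W)\le[1+o(1)]\frac N{\pi W}.
\end{equation}
\end{lemma}

\begin{proof}
Consider first the homogeneous ball. If $H'f=\eta f$, then $(\nabla^2+q^2)f=0$ inside, with $q^2=1+4\pi\rho_0/\eta$. Thus $|\eta|>2W$ means $|q^2-1|<x$, where $x=2\pi\rho_0/W\to0$. In the channel $(l,m)$, $f$ is proportional to the spherical Bessel function $j_l(qr)$. The field $H'f$ is continuously differentiable and proportional to $y_l(r)$ outside. This imposes a boundary condition at $R$ that does not depend on $q$.

There is no solution for $l\ge2R$, because $j_l'/j_l>0$ and $y_l'/y_l<0$ at arguments below $l$~\cite{DLMF}. In each of the $O(R^2)$ other channels, the eigenvalues $q^2$ interlace with the Dirichlet ones. The ball has $2(qR)^3/9\pi+O(q^2R^2)$ Dirichlet eigenvalues below $q^2$~\cite{Seeley}. Since $(1+x)^{3/2}-(1-x)^{3/2}\le3x$, we get
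\[
\cN(H';2W)\le\frac N{\pi W}+O(R^2),
\]
and $R^2=N/b=o(N/W)$.

For the atoms, fix a large $\alpha$ and a small $\theta$. Let $M_1=\lceil b/\alpha W\rceil$ and $M_2=\lceil\alpha b/W\rceil$. Since $b\le R$, we have $M_2/R\to0$, so all $p_m$ and $\varsigma$ tend to zero. For both clouds write
\[
H+\varsigma=A+H_{M_1}+K_{M_2},\qquad A=H_{M_2}-H_{M_1}.
\]
By Eqs.~\eqref{eq:split} and \eqref{eq:lowrank}, the last two terms have at most $[C\kappa/\alpha\theta^2+o(1)]N/W$ singular values above $\theta W$.

For $A$ we have $\Lambda\le C_\alpha$, and $A_+$ has the kernel
\[
\frac{4\sin r}{\pi r}\sum_{2M_1<m<2M_2}\frac{\cos p_mr}m .
\]
Summation by parts bounds this by $C_\alpha r^{-1}\min(1,R/M_1r)$, and its diagonal is $\Lambda$. Equation~\eqref{eq:pairsum} gives $\|A_+\|_2^2=O(NW)$ for both clouds. By Lemma~\ref{lem:gram}, $\|\tilde A-\tilde A'\|_2^2=O(N\sqrt W)$, so $\cN(\tilde A-\tilde A';\theta W)=o(N/W)$. Collecting the terms,
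\[
\cN(H;2W)\le\cN\big(H';(2-6\theta)W\big)+\Big[\frac{C\kappa}{\alpha\theta^2}+o(1)\Big]\frac NW .
\]
Let $\alpha\to\infty$ and then $\theta\to0$.
\end{proof}

\section{Decay dynamics\label{sec:decay}}

\subsection{Number of states that can radiate}

The cloud has about $R^2$ channels. Within a time $t$ and a frequency band $[-W,W]$, each channel can carry away about $Wt/\pi$ states. The next lemma makes this precise.

\begin{lemma}\label{lem:time}
Let $0<\theta\le1$, $L=\lceil(1+\theta)R\rceil$ and $1\le bt\le R^2$. For any $W>0$ and any real $\varsigma$,
\begin{multline}\label{eq:time}
NQ(t)\le\cN(H+\varsigma;2W)+(1+\theta)\frac{L^2Wt}\pi\\+C_\theta R^2(bt)^{1/4}.
\end{multline}
\end{lemma}

\begin{proof}
Put $h=(H+\varsigma)/2$ and $E=E_1$. Up to a phase, $T(s)=e^{ish-sS/2}$. For a state $v$, define $y(s)=E^\dagger T(s)v$ and $y_0(s)=E^\dagger e^{ish}v$. The difference $z=(T-e^{ish})v$ starts from zero and obeys $\dot z=ihz-Ey/2$. Hence
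\[
\partial_s\|z\|^2=\operatorname{Re}(y_0,y)-\|y\|^2 .
\]
Integrating and using the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:passive}
\|v\|^2-\|T(t)v\|^2=\int_0^t\|y\|^2ds\le\int_0^t\|y_0\|^2ds .
\end{equation}

Let $\psi$ be a smooth function equal to one on $[-1,1]$ and supported in $(-1-\theta,1+\theta)$. Expand $\psi(\omega/W)e^{i\omega s}$ as a Fourier series in $\omega$ on $|\omega|\le(1+\theta)W$. With $t_0=\pi/[(1+\theta)W]$, this gives
\[
e^{i\omega s}=\sum_{j\in\mathbb Z}\varphi(s/t_0-j)\,e^{i\omega jt_0},\qquad|\omega|\le W,
\]
where $|\varphi(x)|\le C_\theta(1+|x|)^{-3}$. Keep only the terms with $-n\le j\le t/t_0+n$. The error is at most $C_\theta n^{-2}$, uniformly for $0\le s\le t$.

Let $V$ consist of the states in the spectral subspace $|h|\le W$ that satisfy $\Pi_LE^\dagger e^{ijt_0h}v=0$ for every retained $j$. Its codimension is at most $\cN(h;W)+L^2(t/t_0+2n+1)$. If $\Pi_V$ is the projector on $V$, then Eq.~\eqref{eq:channels} and $\|E\|_2^2=N$ give
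\[
\|E^\dagger e^{ish}\Pi_V\|_2^2\le C_\theta N\big(n^{-4}+e^{-c_\theta R}\big).
\]
We now evaluate the trace in Eq.~\eqref{eq:sumrule}. Each dimension of $V^\perp$ contributes at most one. By Eq.~\eqref{eq:passive}, $V$ contributes at most $C_\theta Nt(n^{-4}+e^{-c_\theta R})$. For $n=\lceil(bt)^{1/4}\rceil$ this is at most $C_\theta R^2$, because $Nt=R^2bt$ and $bt\le R^2$.
\end{proof}

Widening the band leaves fewer modes outside it but lets more states escape inside it. Balancing the two gives the main result.

\begin{theorem}\label{thm:main}
(a) There is an absolute constant $C_1$ such that every non-clustered cloud, discrete or continuous, satisfies
\begin{equation}\label{eq:main}
tP(t)\le Q(t)\le C_1\kappa^{1/4}\sqrt{t/b_0}
\end{equation}
for $\sqrt\kappa\,bt\le R^2$. For atoms with $N\le R^3$, this holds at all times.

(b) For uniform clouds, whenever $b_0t\to\infty$ and $t/b_0\to0$,
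\begin{equation}\label{eq:sharp}
Q(t)\le\Big[\frac{2\sqrt6}\pi+o(1)\Big]\sqrt{\frac t{b_0}} .
\end{equation}
\end{theorem}

\begin{proof}
(a) The first inequality holds because $P$ is non-increasing. For $bt\le1$, we have $Q\le t\le\sqrt{t/b}$. Otherwise take $W=\kappa^{1/4}\sqrt{b/t}$, which lies in the range of Lemma~\ref{lem:weak}, and $\theta=1$. Each term of Eq.~\eqref{eq:time} is then at most $C\kappa^{1/4}R^2\sqrt{bt}$, and we divide by $N=bR^2$.

If $N\le R^3$ and $\sqrt\kappa\,bt>R^2$, then $\kappa^{1/4}\sqrt{t/b}>R/b\ge1$. For atoms the bound then follows from $Q\le1$.

(b) Take $W=\sqrt{b/t}$ and $\varsigma=0$. Lemma~\ref{lem:weyl} applies, and $bt=o(b^2)$ is smaller than $R^2$. Equation~\eqref{eq:time} becomes
\[
NQ\le\big[1+(1+\theta)^3+o(1)\big]\frac{R^2\sqrt{bt}}\pi .
\]
Let $\theta\to0$.
\end{proof}

\subsection{Superradiance and subradiance}

At finite detuning, the steady state of the atoms is proportional to $Z^{-1}e_\bu$, with $Z=G-2i\delta$. We normalize the stored energy as
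\begin{equation}
P_\delta(t)=\frac{1+4\delta^2}N\big\langle\|T(t)Z^{-1}e_\bu\|^2\big\rangle .
\end{equation}
Independent atoms have $P_\delta=e^{-t}$, and $P_\delta\to P$ as $|\delta|\to\infty$. Let $b_\delta=b_0/(1+4\delta^2)$ be the optical thickness seen by the laser, and define
\begin{equation}
t_*=\frac{b_0}{4C_1^2\sqrt\kappa}.
\end{equation}

\begin{corollary}\label{cor:both}
For any non-clustered arrangement of $N\le R^3$ atoms and any detuning,
\begin{equation}\label{eq:both}
P\Big(\frac1{t_*}\Big)\le\frac12,\qquad\int_{t_*}^\infty P_\delta(t)\,dt\ge\frac1{4(1+\kappa b_\delta)} .
\end{equation}
\end{corollary}

\begin{proof}
Equation~\eqref{eq:main} gives the first inequality, and also $Q(t_*)\le1/2$. Since $Z$ commutes with $T$ and $\int_t^\infty TST^\dagger ds=T(t)T^\dagger(t)$,
\[
N\int_t^\infty P_\delta\,ds=(1+4\delta^2)\|Z^{-1}T(t)\|_2^2 .
\]
The Cauchy--Schwarz inequality and $\|T\|\le1$ give
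\[
N[1-Q(t)]=\Tr(T^\dagger ZZ^{-1}T)\le\|Z\|_2\|Z^{-1}T\|_2 .
\]
Finally, $\|Z\|_2^2\le N(1+4\delta^2)(1+\kappa b_\delta)$ by Eq.~\eqref{eq:pairsum}. Hence $\int_t^\infty P_\delta\,ds\ge[1-Q(t)]^2/(1+\kappa b_\delta)$, and we set $t=t_*$.
\end{proof}

The first inequality in Eq.~\eqref{eq:both} is superradiance, with a rate at least proportional to $b_0$. The second is subradiance: for independent atoms the same integral would be $e^{-t_*}$. The lower bound is largest when $b_\delta\ll1\ll b_0$, the regime singled out numerically in Ref.~\cite{Cottier}.

At large detuning, the emission time has probability density $-\dot P$. Its median is at most $1/t_*$ and its mean is exactly one. Its second moment, $2\int_0^\infty tP\,dt$, is at least $t_*$.

\subsection{Microscopic versus mean-field decay}

\begin{theorem}\label{thm:compare}
Consider two non-clustered clouds with the same $N$, $R\ge4$ and $b\ge1$. If $D\le dNb$ for some $d>0$, then
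\begin{equation}\label{eq:compare}
|P(t)-P'(t)|\le C\kappa b_0t\Big[d^{1/4}\ln\Big(2+\frac1d\Big)+R^{-1/2}\Big].
\end{equation}
\end{theorem}

For independent atoms and their own MF density, $d=1/b$. The error at fixed $b_0t$ is then $O(b_0^{-1/4}\ln b_0+R^{-1/2})$ for large $b_0$, whatever the density.

\begin{proof}
For a Hilbert--Schmidt operator $G$ with Hermitian part $S\ge0$, let $\Phi(G)=\Tr[S(1-T^\dagger T)]$. For a cloud, $\Phi=N(1-P)$. This quantity is unchanged by unitary equivalence and by zero blocks.

We have $\|1-T^\dagger T\|_2\le t\|S\|_2$. For two such operators on one space, Duhamel's formula gives $\|T_a-T_b\|_2\le t\|G_a-G_b\|_2/2$. Writing
\begin{multline*}
\Phi(G_a)-\Phi(G_b)=\Tr[(S_a-S_b)(1-T_a^\dagger T_a)]\\+\Tr[S_b(T_b^\dagger T_b-T_a^\dagger T_a)],
\end{multline*}
we obtain
\begin{equation}\label{eq:lip}
|\Phi(G_a)-\Phi(G_b)|\le t\big(\|S_a\|_2+\|S_b\|_2\big)\|G_a-G_b\|_2 .
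\end{equation}

Take $M\le R/\pi$, so that $p_m\le1/2$, and let $A=S-iH_M$. Then $\Lambda\le C\ln2M$. By Eq.~\eqref{eq:pairsum}, $\|F_q\|_2\le5\sqrt{\kappa Nb}$ for $q\ge1/2$, so $\|A_+\|_2\le5\Lambda\sqrt{\kappa Nb}$. Apply Eq.~\eqref{eq:lip} to the pairs $(G-i\varsigma,A)$, $(\tilde A,\tilde A')$ and $(A',G'-i\varsigma')$. Equation~\eqref{eq:split} and Lemma~\ref{lem:gram} give
\[
|P-P'|\le C\kappa bt\big(M^{-1/2}+d^{1/4}\ln2M\big).
\]
Choose $M=\min(\lceil d^{-1/2}\rceil,\lfloor R/\pi\rfloor)$.
\end{proof}

Suppose that $R,b\to\infty$ at fixed $\kappa$, and that the distribution of $\br_j/R$ converges weakly to a bounded density $p$. Compare the atoms with $\rho=NR^{-3}p(\br/R)$. The diagonal contributes $1/b$ to $D/Nb$. Distinct pairs closer than $\epsilon R$ contribute $O(\epsilon)$, by Eq.~\eqref{eq:pair} and the bound on $p$. The remaining pairs contribute $o(1)$, by weak convergence. Thus $d\to0$, and all such arrangements share the MF decay curve at fixed $b_0t$.

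That curve is the ringing solution of Burnham and Chiao~\cite{Burnham}, summed over rays, as we now verify. For a smooth compactly supported $f$,
\begin{multline}\label{eq:eikonal}
\int\frac{e^{i|\br-\br'|}}{i|\br-\br'|}f\Big(\frac{\br'}R\Big)e^{i\bu\cdot(\br'-\br)}d\br'\\=2\pi\int_0^\infty f\Big(\frac{\br-s\bu}R\Big)ds+O(\ln R).
\end{multline}
To obtain this, use spherical coordinates about $\br$ with axis $\bu$, and integrate twice by parts in the cosine of the polar angle. One endpoint gives the displayed term. The other oscillates as $e^{2is}$ and integrates to $O(1)$. The remainder is $O(\min(1,1/s))$ for $s\le2R$.

Let $\zeta=\pi\int_0^\infty\rho(\br-s\bu)\,ds$. For smooth $p$, Eq.~\eqref{eq:eikonal} shows that $e_\bu J_0(2\sqrt{\zeta t})$ solves $\dot\beta=-G\beta/2$ up to a residual $O(b\ln R/R)$. Since $T$ is a contraction, the error vanishes as $R\to\infty$ at fixed $bt$. Integrating $J_0^2$ along each ray gives the limit
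\begin{equation}\label{eq:curve}
\mathcal P(t)=\frac1{4\pi N}\Big\langle\int d^2\br_\perp\,B\,[J_0^2+J_1^2]\big(\sqrt{Bt}\big)\Big\rangle ,
\end{equation}
where $B=4\pi\int\rho\,ds$ is the optical thickness of the ray.

A bounded $p$ is treated by smoothing it into $p'$. Theorem~\ref{thm:compare} applies with $d\le C\int|p-p'|^2$. The condition $b\ge1$ is immaterial here, since the MF dynamics depends on $b$ only through $bt$. Moreover, $\mathcal P$ is continuous in $p\in L^1$, because $J_0^2(2\sqrt x)$ is a Lipschitz function of $x\ge0$.

The function $x[J_0^2(x)+J_1^2(x)]$ is bounded and tends to $2/\pi$. Therefore, as $b_0t\to\infty$,
\begin{equation}
\mathcal P(t)\sim\frac1{2\pi^2N\sqrt t}\Big\langle\int\sqrt B\,d^2\br_\perp\Big\rangle\propto\frac1{\sqrt{b_0t}} .
\end{equation}
The power law in Eq.~\eqref{eq:main} thus cannot be improved for any of these arrangements. For the homogeneous ball, $B=b_0(1-r_\perp^2/R^2)^{1/2}$, and
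\begin{equation}\label{eq:MFball}
\int_0^t\mathcal P\,ds\sim\frac{24}{5\pi}\sqrt{\frac t{b_0}} .
\end{equation}
Uniform atomic clouds attain this value when $b_0t$ diverges slowly enough. The constant in Eq.~\eqref{eq:sharp} exceeds it only by the factor $\sqrt{25/24}\approx1.021$.

\subsection{Gaussian clouds}

The clouds of Ref.~\cite{Cottier} are Gaussian, with rms width $\sigma$ and central optical thickness $b_0=2N/\sigma^2$. We use this definition of $b_0$ in the present subsection, and assume $b_0\ge1$. The following holds for independent atoms and for the MF density.

Remove the mass outside a radius $R\ge\sigma$. Its mean fraction is $\epsilon\le2^{3/2}e^{-R^2/4\sigma^2}$, and the remaining cloud obeys Eq.~\eqref{eq:pair} with $\kappa=(R/\sigma)^3$. Our bounds on $\Tr(1-T^\dagger T)$ and $\Phi$ only require the mass to be at most $N$, so they apply to it.

The Gaussian average of $|\br-\br'|^{-2}$ over $\br'$ is at most $\sigma^{-2}$. Hence $\|S\|_2^2\le N(1+b_0)$, and the truncation changes $G$ by at most $\epsilon N(1+b_0)$ in squared Hilbert--Schmidt norm. By Eq.~\eqref{eq:lip}, it changes $NP$ by at most $N(\epsilon+4b_0t\sqrt\epsilon)$.

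Choose $R^2=12\sigma^2\ln(2b_0t)$, so that $\epsilon\le(b_0t)^{-3}$. Theorem~\ref{thm:main}(a) then gives, for $1\le b_0t\le\sigma^2$,
\begin{equation}
tP(t)\le Q(t)\le C\sqrt{t/b_0}\,\ln^{7/8}(2b_0t).
\end{equation}
Alternatively, let $\sigma,b_0\to\infty$ at fixed $R/\sigma$, and then let $R/\sigma\to\infty$. Both models converge to Eq.~\eqref{eq:curve}, which here reads
\begin{equation}
\mathcal P=2J_0^2(x)+2J_1^2(x)-\frac{2J_0(x)J_1(x)}x,\quad x=\sqrt{b_0t}.
\end{equation}

\section{Discussion \& Conclusion\label{sec:ccl}}

Superradiance and subradiance require neither disorder nor order. In a non-clustered cloud, the collective shifts supply too little bandwidth for $N$ states to leave through $(kR)^2$ channels in a time much shorter than $b_0/\Gamma$. The sum rule \eqref{eq:sumrule} turns this single fact into a fast initial decay and a long tail. The numerical finding of Ref.~\cite{Cottier} thereby becomes a theorem for all such arrangements, with a lower bound on the lifetime that has the linear scaling measured in Ref.~\cite{Guerin}.

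For the stored energy at large detuning and large $b_0$, the microscopic and MF superradiant curves coincide, with no factor of two between them. Throughout the range $1/b_0\ll\Gamma t\ll b_0$, a uniform arrangement asymptotically radiates at most $2.1\%$ more states than the large homogeneous ball.

The bound on the lifetime is one-sided. Multiple scattering may hold light for longer, and Theorem~\ref{thm:compare} is informative only at early times. The results concern the direction-averaged stored energy, and say nothing about individual complex eigenvalues or the intensity in a given direction. The constant $C_1$ has not been optimized. Polarization, atomic motion and saturation are not treated.

\end{document}
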